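\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\indic}{\mathbf 1}

\title[Long traces and the fractal Weyl law]{Long traces of open quantum maps\\ and the fractal Weyl law in large base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove lower bounds on the number of eigenvalues of $N\times N$ quantum open baker's maps whose trapped Cantor set has dimension $\delta\in(0,1)$. For every alphabet in base $M$ which omits the two extreme digits, the exponent in the fractal Weyl upper bound of Dyatlov and Jin is attained in some annulus, up to an error $\mathcal O(1/\log M)$, along a sequence of $N$. For most alphabets in a large base, and for every such Cantor set written in a large enough base, this gives $N^{\delta-\varepsilon}$ eigenvalues near the circle corresponding to half the classical escape rate, and none beyond it. In a fixed base we obtain $N^{\delta/2-\varepsilon}$ eigenvalues.
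\end{abstract}

\maketitle

\addtocounter{section}{1}

The high frequency resonances of a chaotic scattering system are expected to obey two laws. Their number in a box of fixed size should grow like a power of the frequency, with exponent given by the dimension of the trapped set; this is the \emph{fractal Weyl law}. Moreover, the longest living resonances should decay at half the classical escape rate. Upper bounds consistent with the first law are known in great generality. Lower bounds are much harder, because one has to exhibit many eigenvalues of an operator which is far from normal. Earlier work is reviewed in~\S\ref{s:history}.

We prove such lower bounds for the quantum open baker's maps of Dyatlov--Jin~\cite{DJ17}, with no perturbation added to the operator. Fix a \emph{base} $M$ and an \emph{alphabet} $\mathcal A$, and form the Cantor set $\mathcal C_\infty$ of dimension $\delta$:
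\begin{equation}\label{e:alphabet}
\mathcal A\subset\{1,\dots,M-2\},\quad |\mathcal A|\geq2,\qquad
\mathcal C_\infty=\Big\{\sum_{j\geq1}a_jM^{-j}\colon a_j\in\mathcal A\Big\},\qquad
\delta={\log|\mathcal A|\over\log M}.
\end{equation}
Fix also a \emph{cutoff function}
\begin{equation}\label{e:cutoff}
\chi\in C_0^\infty\big((0,1);[0,1]\big),\qquad \chi=1\quad\text{near }\mathcal C_\infty.
\end{equation}
The digits $0$ and $M-1$ are excluded so that such a function exists. Conditions~\eqref{e:alphabet} and~\eqref{e:cutoff} are assumed throughout the paper.

For $N\in M\mathbb N$, the open quantum map is the following operator on $\ell^2_N=\ell^2(\mathbb Z/N\mathbb Z)$:
\begin{equation}\label{e:B}
B_N=\mathcal F_N^*\begin{pmatrix}\chi_{N/M}\mathcal F_{N/M}\chi_{N/M}&&\\&\ddots&\\&&\chi_{N/M}\mathcal F_{N/M}\chi_{N/M}\end{pmatrix}I_{\mathcal A,M}.
\end{equation}
Here $\mathcal F_N$ is the unitary Fourier transform, $\chi_{N/M}$ multiplies by $\chi(Mj/N)$, and $I_{\mathcal A,M}$ keeps the blocks with index in $\mathcal A$ and sets the others to zero. The number $N$ plays the role of the frequency. We count eigenvalues with multiplicity:
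$$
\mathcal N_N(\nu)=\big|\Sp(B_N)\cap\{|\lambda|\geq M^{-\nu}\}\big|.
$$
Half the classical escape rate corresponds to $\nu={1-\delta\over2}$, that is, to $|\lambda|=\sqrt{|\mathcal A|/M}$. The known upper bounds include
\begin{gather}
\label{e:upper-DJ}
\mathcal N_N(\nu)=\mathcal O(N^{m(\delta,\nu)+\varepsilon}),\qquad m(\delta,\nu)=\min(2\nu+2\delta-1,\delta),\qquad N=M^k,\\
\label{e:upper-Li}
\mathcal N_N(\nu)=\mathcal O(N^\delta),\qquad N\in M\mathbb N,
\end{gather}
proved in~\cite[Theorem~3]{DJ17} and~\cite[Theorem~1]{Li} respectively. The proof of~\eqref{e:upper-DJ} applies to all $N\in M\mathbb N$, but we will only use~\eqref{e:upper-Li}.

\subsection{Fractal Weyl law}

Our first result establishes both expected laws at the level of exponents, up to an error which tends to zero as the base grows. Put $e(t)=\exp(2\pi it)$. We call $\mathcal A$ \emph{self-spectral} if the matrix $(e(ab/M))_{a,b\in\mathcal A}$ has orthogonal rows; these are the special alphabets of~\cite[\S3.5]{DJ17}.

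\begin{theo}[Fractal Weyl law in large base]\label{t:weyl}
Let $\varepsilon>0$. In each of the three cases below there are infinitely many $N$ such that
\begin{equation}\label{e:weyl}
\mathcal N_N\Big({1-\delta\over2}-\varepsilon\Big)=0,\qquad
\mathcal N_N\Big({1-\delta\over2}+\varepsilon\Big)\geq N^{\delta-\varepsilon}.
\end{equation}
\begin{enumerate}
\item $M\geq M_0(\varepsilon)$, and $\mathcal A$ lies outside an exceptional family which contains at most a fraction $\varepsilon$ of the alphabets of each size.
\item $M\geq M_0(\varepsilon)$, and $\mathcal A$ is self-spectral.
\item $(M_1,\mathcal A_1)$ is any pair satisfying~\eqref{e:alphabet}, $l\geq l_0(\varepsilon,M_1,\mathcal A_1)$, and
$$
M=M_1^l,\qquad \mathcal A=\Big\{\sum_{j=0}^{l-1}a_jM_1^j\colon a_j\in\mathcal A_1\Big\}.
$$
\end{enumerate}
\end{theo}

In case (3) the Cantor set and its dimension do not depend on $l$. Thus every Cantor set~\eqref{e:alphabet} underlies baker's maps satisfying~\eqref{e:weyl}. These maps are not iterates of the one in base $M_1$, since iteration reverses the order of the digits in the frequency variable.

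\subsection{Sharpness of the Weyl bound}

Theorem~\ref{t:weyl} follows from a statement which holds for every alphabet. For $d\in\mathbb N$ define $\beta_d$ by
\begin{equation}\label{e:beta-d}
M^{-\beta_d}=M^{-1/2}\,\big\|\big(e(dab/M)\big)_{a,b\in\mathcal A}\big\|.
\end{equation}

\begin{theo}[Sharpness of the Weyl bound]\label{t:sharp}
For each $d\in\mathbb N$ there is a constant $\mathbf K_d$, depending only on $d$, with the following property. Let $(M,\mathcal A,\chi)$ be arbitrary, and put
$$
\omega={\mathbf K_d\over\log M},\qquad N=d(M-1)M^k.
$$
Then $\mathcal N_N(\beta_d-\omega)=0$ for all large $k$. Moreover, there exists
$$
\nu\in\Big[\beta_d-\omega,\ {1-\delta\over2}+\omega\Big]
$$
such that for each $\varepsilon>0$ and infinitely many $k$,
\begin{equation}\label{e:sharp}
\mathcal N_N(\nu+\varepsilon)\geq N^{2\nu+2\delta-1-\omega-\varepsilon}.
\end{equation}
\end{theo}

Thus the exponent in~\eqref{e:upper-DJ} is nearly attained somewhere, whatever the alphabet. In particular, for a global constant $\mathbf K_1$,
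\begin{equation}\label{e:radius}
\limsup_{N\to\infty}\max\{|\lambda|\colon\lambda\in\Sp(B_N)\}\ \geq\ e^{-\mathbf K_1}\sqrt{|\mathcal A|/M}.
\end{equation}
Up to the constant factor, this is the analogue for baker's maps of the existence half of the Jakobson--Naud conjecture~\cite{JN12}.

The idea of the proof is as follows. The bound~\eqref{e:upper-DJ} comes from a Hilbert--Schmidt norm, and says roughly that $\sum|\lambda|^n\lesssim N^{2\delta-1}$ for $n=2\log_MN$. We show that for our choice of $N$ the \emph{trace} of $B_N^n$ is almost as large.

This trace is a sum over periodic words, with a phase that is quadratic in the letters. Modulo integers, the large terms of the phase couple letters at distance $k$ and at distance $k+1$, with opposite signs. On a cycle of length $n=2k+1$ these two distances coincide, so the large terms cancel. What remains is a chain with bounded short range interaction, and we bound its partition function from below in~\S\ref{s:long-trace}.

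\subsection{Alphabets in a fixed base}

Theorem~\ref{t:sharp} gives few eigenvalues when $M$ is small, or when $\beta_d$ is far from ${1-\delta\over2}$. The next result has no such restrictions, but it reaches only half of the expected exponent.

\begin{theo}[Lower bound in a fixed base]\label{t:half}
For every $(M,\mathcal A,\chi)$ and $\varepsilon>0$ there exists $t\in M\mathbb N$ such that for $N=t(M^n-1)$ and all large $n$,
$$
\mathcal N_N\Big({1-\delta\over2}-\varepsilon\Big)=0,\qquad
\mathcal N_N\Big({1\over2}+\varepsilon\Big)\geq N^{\delta/2-\varepsilon}.
$$
\end{theo}

These results fall short of the full fractal Weyl law in two ways. First, for a single fixed map we do not reach the exponent $\delta$, since in Theorem~\ref{t:weyl} the base must be large depending on $\varepsilon$. Second, the bounds hold along particular sequences of $N$, which do not include $N=M^k$. In particular, we do not prove the conjecture on exact eigenvalue counts in~\cite[\S3.5]{DJ17}, although case (2) of Theorem~\ref{t:weyl} is a weak form of it. We have not tried to optimize $\mathbf K_d$.

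\subsection{Related results}\label{s:history}

The two conjectures are surveyed by Zworski~\cite{Zw17}; see also the numerical work of Lu--Sridhar--Zworski~\cite{LSZ}. Fractal upper bounds go back to Sj\"ostrand~\cite{Sj90}, and were proved for general open quantum maps by Nonnenmacher--Sj\"ostrand--Zworski~\cite{NSZ}. For baker's maps, \eqref{e:upper-DJ} has recently been improved in part of the range of $\nu$ by Cunningham~\cite{Cu26}.

Nonnenmacher--Zworski~\cite{NZ07} proved a fractal Weyl law for the Walsh quantization, whose spectrum can be computed explicitly. For hyperbolic surfaces, lower bounds in strips were derived from trace formulas by Guillop\'e--Zworski~\cite{GZ} and Jakobson--Naud~\cite{JN10,JN12}. They are far from the fractal Weyl law.

The strategy of making a trace large by an arithmetic coincidence is taken from~\cite{JN10}, where multiplicities in the length spectrum are used. The periodic orbit sum for the closed baker's map is due to Ozorio de Almeida--Saraceno~\cite{OS}. Anomalous traces for special values of $N$ were observed by Lakshminarayan~\cite{La}, and Ermann~\cite{Er26} is a recent physics study of the role of the actions in the open map. The time $2\log_MN$ is the analogue of the short quantum periods of cat maps found by Bonechi--De Bi\`evre~\cite{BDB}.

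The passage from an uncertainty principle to a spectral gap, and the submultiplicativity used in~\S\ref{s:submul}, come from~\cite{DJ17,DJ18}. Dilated Cantor sets are discussed by Dyatlov~\cite[\S4]{Dy19}, who conjectured that generic dilations improve the uncertainty exponent. Random alphabets were studied by Eswarathasan--Han~\cite{EH}. We prove the versions of these statements that we need in~\S\ref{s:fup}.

\section{Open quantum maps}

In this section we express $\tr B_N^n$ as a sum over periodic words, and show that a large trace forces many eigenvalues.

\subsection{Definition and basic properties}

For a function $f$ on $[0,1]$ we write $f_N(j)=f(j/N)$, $0\leq j<N$. With $N'=N/M$, the definition~\eqref{e:B} reads
\begin{equation}\label{e:B-matrix}
B_Nu(j)={\sqrt M\over N}\sum_{a\in\mathcal A}\sum_{m,\ell=0}^{N'-1}
e\Big({jm\over N}-{\ell m\over N'}+{ja\over M}\Big)\chi\Big({m\over N'}\Big)\chi\Big({\ell\over N'}\Big)u(\ell+aN').
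\end{equation}
Note that $\|B_N\|\leq1$. We use the following localization result from~\cite[\S2.3]{DJ17}. Its proof only requires $M$ to divide $N$, see~\cite[\S5]{DJ18} and~\cite[\S\S2--3]{Li}.

\begin{prop}\label{l:localization}
Fix $\rho\in(0,1)$, and put
$$
\tilde k=\lceil\rho\log_MN\rceil,\qquad X_\rho=\{j\colon \operatorname{dist}(j/N,\mathcal C_\infty)\leq2N^{-\rho}\}.
$$
Then, in operator norm,
$$
B_N^{\tilde k}=B_N^{\tilde k}\indic_{X_\rho}+\mathcal O(N^{-\infty}),\qquad
B_N^{\tilde k}=\mathcal F_N^*\indic_{X_\rho}\mathcal F_NB_N^{\tilde k}+\mathcal O(N^{-\infty}).
$$
\end{prop}

Fix $c>0$ such that $\chi=1$ on the $2c$-neighborhood of $\mathcal C_\infty$, and let $U$ be the closed $c$-neighborhood of $\mathcal C_\infty$. The maps $\eta\mapsto(\eta+a)/M$, $a\in\mathcal A$, send $U$ into itself. On waves with frequency in $U$, the map $B_N$ acts as the transfer operator
$$
\mathcal L_Nf(x)=M^{-1/2}\chi(x)\sum_{a\in\mathcal A}e\Big({Nax\over M}\Big)f\Big({x+a\over M}\Big).
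$$

\begin{lemm}\label{l:wkb}
Let $f(x)=e(N\eta x)b(x)$, where $\eta\in U$ and $b$ lies in a bounded subset of $C^\infty([0,1])$. Then $B_Nf_N=(\mathcal L_Nf)_N+\mathcal O(N^{-\infty})$, uniformly in $\eta$ and $b$.
\end{lemm}

\begin{proof}
Put $g_a(x)=\chi(x)f({x+a\over M})\in C_0^\infty((0,1))$ and $\hat g_a(m)=\int e(-mx)g_a(x)\,dx$. Poisson summation in $\ell$ turns~\eqref{e:B-matrix} into
$$
B_Nf_N(j)=M^{-1/2}\sum_{a\in\mathcal A}e\Big({ja\over M}\Big)\sum_{m=0}^{N'-1}e\Big({jm\over N}\Big)\chi\Big({m\over N'}\Big)\sum_{q\in\mathbb Z}\hat g_a(m+qN').
$$
We have $|\hat g_a(m)|\leq C_L\langle m-N'\eta\rangle^{-L}$ for all $L$. If $|m+qN'-N'\eta|\leq cN'$, then $q=0$ and $\chi(m/N')=1$. The other terms contribute $\mathcal O(N^{-\infty})$. Up to this error, the sum over $m$ and $q$ is therefore the Fourier series of $g_a$ evaluated at $j/N$.
\end{proof}

\subsection{Trace formula}

We regard a word $w=(a_1,\dots,a_n)\in\mathcal A^n$ as an $n$-periodic sequence. Its correlations and its action are
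\begin{equation}\label{e:action}
C_l(w)=\sum_{i=1}^na_ia_{i+l},\qquad S_w=\sum_{l\geq1}M^{-l-1}C_l(w).
\end{equation}
The $C_l(w)$ are integers, and $C_l=C_{-l}=C_{l+n}$.

\begin{prop}\label{l:trace}
Uniformly for ${1\over2}\log_MN\leq n\leq3\log_MN$,
\begin{equation}\label{e:trace}
\tr B_N^n={M^{-n/2}\over1-M^{-n}}\sum_{w\in\mathcal A^n}e(NS_w)+\mathcal O(N^{-\infty}).
\end{equation}
\end{prop}

\begin{proof}
Take $\psi\in C_0^\infty(U)$ equal to $1$ near $\mathcal C_\infty$. By Proposition~\ref{l:localization} with $\rho={1\over2}$, multiplying $B_N^n$ on the left by $\mathcal F_N^*\psi_N\mathcal F_N$ changes it by $\mathcal O(N^{-\infty})$. In the orthonormal basis $v_m(j)=N^{-1/2}e(jm/N)$ we get
$$
\tr B_N^n=\sum_{m=0}^{N-1}\psi(m/N)\langle B_N^nv_m,v_m\rangle+\mathcal O(N^{-\infty}).
$$

For $w\in\mathcal A^n$ and $x\in[0,1]$, put $x_0=x$ and $x_i=(x_{i-1}+a_i)/M$. Applying $\mathcal L_N^n$ to $e(N\eta x)$ gives
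$$
M^{-n/2}\sum_{w\in\mathcal A^n}b_w(x)\,e\Big({N\over M}\sum_{i=1}^na_ix_{i-1}+N\eta x_n\Big),\qquad b_w(x)=\prod_{i=0}^{n-1}\chi(x_i).
$$
The point $x_i$ is within $M^{-i}$ of $\mathcal C_\infty$, so only boundedly many factors of $b_w$ differ from $1$. Hence the $b_w$ are bounded in $C^\infty$. If $\eta\in U$, then each term has frequency $\sum_ia_iM^{-i}+M^{-n}\eta\in U$.

The same holds with $n$ replaced by any smaller number. So Lemma~\ref{l:wkb} applies to every term at every step. There are only $N^{\mathcal O(1)}$ terms and $\|B_N\|\leq1$, so the errors add up to $\mathcal O(N^{-\infty})$. It follows that, up to such an error,
\begin{gather}
\label{e:trace-1}
\tr B_N^n=M^{-n/2}\sum_{w\in\mathcal A^n}{1\over N}\sum_{x,\eta\in N^{-1}\mathbb Z}b_w(x)\psi(\eta)\,e\big(N\phi_w(x,\eta)\big),\\
\nonumber
\phi_w(x,\eta)={1\over M}\sum_{i=1}^na_ix_{i-1}+\eta(x_n-x).
\end{gather}

The function $\phi_w$ is affine in each variable, with mixed derivative $-(1-M^{-n})$. Its critical point $(x_w,\eta_w)$ is determined by
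$$
x_n=x,\qquad (1-M^{-n})\eta=\sum_{i=1}^na_iM^{-i},
$$
so both coordinates lie in $\mathcal C_\infty$. At this point $x_{i-1}=\sum_{l\geq1}a_{i-l}M^{-l}$, and so the critical value is $S_w$. Therefore
$$
\phi_w(x,\eta)=S_w-(1-M^{-n})(x-x_w)(\eta-\eta_w).
$$

We apply Poisson summation to the inner sum in~\eqref{e:trace-1}. Since $\mathcal C_\infty$ is a compact subset of $(0,1)$, both partial derivatives of $\phi_w$ have modulus at most $1-c'$ on $[0,1]^2$, for some $c'>0$. By integration by parts, the nonzero modes contribute $\mathcal O(N^{-\infty})$. The zero mode is
$$
N\iint b_w(x)\psi(\eta)\,e(N\phi_w)\,dx\,d\eta={e(NS_w)\over1-M^{-n}}+\mathcal O(N^{-\infty}).
$$
Here we used stationary phase and the fact that the amplitude equals $1$ on a neighborhood of $(x_w,\eta_w)$ of fixed size.
\end{proof}

\subsection{From traces to eigenvalues}

For an infinite set $\mathcal S\subset M\mathbb N$ and $\nu\geq0$, put
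$$
g_{\mathcal S}(\nu)=\lim_{\varepsilon\to0+}\ \limsup_{N\in\mathcal S}{\log\mathcal N_N(\nu+\varepsilon)\over\log N},
$$
with the convention $\log0=-\infty$. This function is nondecreasing, and $g_{\mathcal S}\leq\delta$ by~\eqref{e:upper-Li}.

\begin{lemm}\label{l:count}
Let $\theta,c>0$ and $s\in\mathbb R$. Assume that for each $N\in\mathcal S$ we have $|\tr B_N^n|\geq cN^s$ for some $n=\theta\log_MN+\mathcal O(1)$. Then there exists $\nu\geq0$ such that
$$
g_{\mathcal S}(\nu)\geq s+\theta\nu.
$$
\end{lemm}

\begin{proof}
Assume the contrary, and fix $\nu_1>0$ with $1-\theta\nu_1<s$. The eigenvalues with $|\lambda|<M^{-\nu_1}$ contribute $\mathcal O(N^{1-\theta\nu_1})$ to $\tr B_N^n=\sum\lambda^n$.

For each $\nu\in[0,\nu_1]$ there is $\varepsilon_\nu>0$ such that
$$
\mathcal N_N(\nu+\varepsilon_\nu)\leq N^{s+\theta(\nu-2\varepsilon_\nu)}\quad\text{for all large }N\in\mathcal S.
$$
The eigenvalues with $-\log_M|\lambda|\in(\nu-\varepsilon_\nu,\nu+\varepsilon_\nu)$ then contribute $\mathcal O(N^{s-\theta\varepsilon_\nu})$. Finitely many of these intervals cover $[0,\nu_1]$. Thus $\tr B_N^n=o(N^s)$, a contradiction.
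\end{proof}

\section{Fractal uncertainty principle}\label{s:fup}

Lemma~\ref{l:count} gives more eigenvalues when $\nu$ is known to be large, that is, when there is a large spectral gap. In this section we obtain such gaps from bounds on the matrices
$$
G_k(\alpha)=\big(e(\alpha M^kxy)\big)_{x,y\in\Lambda_k},\qquad
\Lambda_k=\Big\{\sum_{j=1}^ka_jM^{-j}\colon a_j\in\mathcal A\Big\},\qquad\alpha>0.
$$
We write $\|\cdot\|_p$ for the Schatten norms and $\|\cdot\|=\|\cdot\|_\infty$.

\subsection{Submultiplicativity}\label{s:submul}

We first note that bounded phases are harmless.

\begin{lemm}\label{l:schur}
Let $\varphi,\psi$ be real functions with $\sup|\varphi|\cdot\sup|\psi|\leq c$, and let $1\leq p\leq\infty$. If each entry $T(x,y)$ of a matrix is multiplied by $e(\varphi(x)\psi(y))$, then $\|T\|_p$ increases by a factor of at most $e^{2\pi c}$.
\end{lemm}

\begin{proof}
The new matrix is $\sum_{m\geq0}{(2\pi i)^m\over m!}\varphi^mT\psi^m$, where $\varphi$ and $\psi$ act as diagonal matrices.
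\end{proof}

Write the points of $\Lambda_{k+l}$ as $x=x'+M^{-k}x''$ and $y=y'+M^{-l}y''$, where $x',y''\in\Lambda_k$ and $x'',y'\in\Lambda_l$. Then
\begin{equation}\label{e:split}
M^{k+l}xy=M^{k+l}x'y'+M^kx'y''+M^lx''y'+x''y''.
\end{equation}
Therefore $G_{k+l}(\alpha)$ is obtained by multiplying by $e(\alpha x''y'')$ the entries of
\begin{equation}\label{e:factor}
\big(I\otimes G_l(\alpha)\big)\,\Phi\,\big(G_k(\alpha)\otimes I\big).
\end{equation}
Here the right factor replaces the index $y''$ by $x'$, the diagonal unitary $\Phi$ multiplies by $e(\alpha M^{k+l}x'y')$, and the left factor replaces $y'$ by $x''$.

For any matrices $T,T'$ and any diagonal unitary $\Phi$ we have
\begin{equation}\label{e:interp}
\|(I\otimes T')\Phi(T\otimes I)\|_p\leq\|T\|_p\|T'\|_p,\qquad2\leq p\leq\infty.
\end{equation}
Indeed, this is an equality for $p=2$ and is clear for $p=\infty$, and the remaining cases follow by bilinear interpolation. Together with Lemma~\ref{l:schur} this gives
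\begin{equation}\label{e:submul}
\|G_{k+l}(\alpha)\|_p\leq e^{2\pi\alpha}\|G_k(\alpha)\|_p\|G_l(\alpha)\|_p,\qquad2\leq p\leq\infty.
\end{equation}

\begin{prop}\label{l:gap}
Consider a sequence $N=\alpha_NM^k\in M\mathbb N$ with $k\to\infty$ and $\alpha_N\to\alpha>0$. Then for every $l\in\mathbb N$, along this sequence
$$
\limsup\max\{|\lambda|\colon\lambda\in\Sp(B_N)\}\ \leq\ M^{-1/2}\big(e^{2\pi\alpha}\|G_l(\alpha)\|\big)^{1/l}.
$$
\end{prop}

\begin{proof}
Fix $\rho\in(0,1)$ and put $r=\|\indic_{X_\rho}\mathcal F_N\indic_{X_\rho}\|$. If $u$ is a normalized eigenvector with eigenvalue $\lambda$, then Proposition~\ref{l:localization} gives
$$
|\lambda|^{2\tilde k}=\|B_N^{2\tilde k}u\|\leq r\|B_N^{\tilde k}u\|+\mathcal O(N^{-\infty})=r|\lambda|^{\tilde k}+\mathcal O(N^{-\infty}).
$$
Hence $|\lambda|^{\tilde k}\leq r+\mathcal O(N^{-\infty})$.

For $x\in\Lambda_k$ write $\lceil Nx\rceil=Nx+\tau(x)$, where $0\leq\tau(x)<1$. Each $j\in X_\rho$ has the form $\lceil Nx\rceil+m$ with $x\in\Lambda_k$ and $m=\mathcal O(N^{1-\rho})$. Choose one such representation for each $j$, and partition $X_\rho$ according to the value of $m$.

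For $j=\lceil Nx\rceil+m$ and $j'=\lceil Ny\rceil+m'$, with $m,m'$ fixed, we have
$$
{jj'\over N}=Nxy+x\tau(y)+\tau(x)y+{\tau(x)\tau(y)\over N}+(\text{functions of one variable}).
$$
By Lemma~\ref{l:schur}, each block of $\indic_{X_\rho}\mathcal F_N\indic_{X_\rho}$ has norm at most $CN^{-1/2}\|G_k(\alpha_N)\|$. Summing over the blocks and iterating~\eqref{e:submul}, we get
$$
r\leq C_lN^{2(1-\rho)}M^{-k/2}\big(e^{2\pi\alpha_N}\|G_l(\alpha_N)\|\big)^{k/l}.
$$
Since $\tilde k=\rho k+\mathcal O(1)$, it remains to take $\tilde k$-th roots, let $k\to\infty$, and then let $\rho\to1$.
\end{proof}

\subsection{Random alphabets}

Let $F_{\mathcal A,\mathcal B}$ denote the matrix $(e(ab/M))_{a\in\mathcal A,b\in\mathcal B}$. We estimate its norm by the decoupling method of Bourgain--Tzafriri~\cite{BT}. We also use the matrix Chernoff inequality~\cite[Theorem~5.1.1]{Tropp}: if $Y_i$ are independent positive semidefinite random matrices of size at most $M$, with $\|Y_i\|\leq R$, then
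\begin{equation}\label{e:chernoff}
\mathbb E\Big\|\sum_iY_i\Big\|\leq2\Big\|\sum_i\mathbb EY_i\Big\|+R\log M.
\end{equation}

\begin{prop}\label{l:random}
Let $\mathcal A$ be uniformly distributed among the subsets of $\{1,\dots,M-2\}$ of size $m\geq2$. Then $\mathbb E\|F_{\mathcal A,\mathcal A}\|\leq C\sqrt{m\log M}$, where $C$ is a global constant.
\end{prop}

\begin{proof}
Let $\mathcal A'$ contain each element of $\{1,\dots,M-2\}$ independently with probability $q=\min(1,{2m\over M-2})$. Note that $qM\leq4m$. We have $|\mathcal A'|\geq m$ with probability at least ${1\over2}$, and on this event a uniformly chosen $m$-element subset of $\mathcal A'$ is distributed like $\mathcal A$. Passing to a submatrix does not increase the norm, so it suffices to bound $\mathbb E\|F_{\mathcal A',\mathcal A'}\|$.

Let $S$ be an independent, uniformly random subset of $\{0,\dots,M-1\}$. The off-diagonal part of $F_{\mathcal A',\mathcal A'}$ is four times the average over $S$ of its submatrices $F_{\mathcal A'\cap S,\mathcal A'\setminus S}$, extended by zero. Thus
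$$
\|F_{\mathcal A',\mathcal A'}\|\leq1+4\,\mathbb E_S\|F_{\mathcal A'\cap S,\mathcal A'\setminus S}\|.
$$

Condition on $S$ and on $\mathcal B=\mathcal A'\setminus S$, which is independent of $\mathcal A'\cap S$ given $S$. The vectors $f_a=(e(ab/M))_{b\in\mathcal B}$ satisfy $\|f_a\|^2=|\mathcal B|$ and $\sum_{a=0}^{M-1}f_af_a^*=MI$. Applying~\eqref{e:chernoff} to $\sum_{a\in\mathcal A'\cap S}f_af_a^*$, we bound the conditional expectation of $\|F_{\mathcal A'\cap S,\mathcal B}\|^2$ by $2qM+|\mathcal B|\log M$. Since $\mathbb E|\mathcal B|\leq qM$, the proposition follows.
\end{proof}

\subsection{Dilated Cantor sets}

We always have $\|G_k(\alpha)\|\geq|\mathcal A|^{k/2}$. For any alphabet, this lower bound is almost attained by a suitable dilation.

\begin{prop}\label{l:dilation}
For each $\varepsilon>0$ there exist $\alpha\in(1,2)\cap\mathbb Z[1/M]$ and $l\in\mathbb N$ such that
\begin{equation}\label{e:dilation}
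e^{2\pi\alpha}\|G_l(\alpha)\|<|\mathcal A|^{({1\over2}+\varepsilon)l}.
\end{equation}
\end{prop}

\begin{proof}
Put $D=|\mathcal A|$ and $W_k(\alpha)=D^{-k/2}G_k(\alpha)$, a symmetric matrix whose rows are unit vectors. Fix $p\geq4$ with $2/p<\varepsilon$. By~\eqref{e:submul} and Fekete's lemma, for $\alpha\in(1,2)$ there exists the limit
\begin{equation}\label{e:fekete}
E(\alpha)=\lim_{k\to\infty}{1\over k}\log\|W_k(\alpha)\|_p^p=\inf_k{1\over k}\log\big(e^{4\pi p}\|W_k(\alpha)\|_p^p\big).
\end{equation}
We claim that $E_*=\inf_{\alpha\in(1,2)}E(\alpha)$ is at most $\log D$. Granting this, some $\alpha$ has $E(\alpha)<{3\over2}\log D$. Since $\|W_l\|\leq\|W_l\|_p$, the inequality~\eqref{e:dilation} then holds for large $l$. For fixed $l$ it is an open condition on $\alpha$, so we may take $\alpha\in\mathbb Z[1/M]$.

To prove the claim, assume that $E_*=\log D+\gamma$ with $\gamma>0$. We will lower the exponent by changing the late digits of a near minimizer. Take a small $\zeta>0$, to be chosen at the end, and $\alpha_0$ with $E(\alpha_0)<E_*+\zeta$. Below, constants $C$ may depend on everything except $k$. We have
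\begin{equation}\label{e:R-k}
\|W_k(\alpha_0)\|_p^p\leq CR^k\quad\text{for all }k,\qquad R=e^{E_*+\zeta}\geq De^\gamma.
\end{equation}

Let $k=4j$ be large, and put $W=W_k(\alpha_0)$ and $\alpha_s=\alpha_0+sM^{-k}$ for $s\in[0,1]$. By~\eqref{e:split} and three applications of Lemma~\ref{l:schur},
\begin{equation}\label{e:T-s}
\|W_{2k}(\alpha_s)\|_p\leq C\|(I\otimes W)\Phi_s(W\otimes I)\|_p,
\end{equation}
where $\Phi_s$ multiplies by $e(\tau_sx'y')$ and $\tau_s=\alpha_0M^{2k}+sM^k$. The point is that $W$ does not depend on $s$, while $\Phi_s$ oscillates rapidly in $s$.

Using the singular value decomposition, write $W=\sum_iW^{(i)}$. Here $W^{(0)}$ carries the singular values in $[0,1]$, and for $i\geq1$ the matrix $W^{(i)}$ carries those in $(2^{i-1},2^i]$. There are $\mathcal O(k)$ nonzero terms. Put
$$
T_s^{ii'}=(I\otimes W^{(i')})\Phi_s(W^{(i)}\otimes I).
$$
We have $\|W^{(0)}\|_p^p\leq D^k\leq R^ke^{-\gamma k}$. Hence by~\eqref{e:interp},
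\begin{equation}\label{e:low-level}
\|T_s^{ii'}\|_p^p\leq CR^{2k}e^{-\gamma k}\quad\text{if }i=0\text{ or }i'=0.
\end{equation}

Now let $i,i'\geq1$. Let $P$ and $P'$ be the orthogonal projectors onto the ranges of $W^{(i)}$ and $(W^{(i')})^*$. The operator $(I\otimes P')\Phi_s(P\otimes I)$ is a contraction and $p\geq4$, so
\begin{equation}\label{e:fourth}
\begin{aligned}
2^{-p(i+i')}\|T_s^{ii'}\|_p^p&\leq\|(I\otimes P')\Phi_s(P\otimes I)\|_4^4\\
&=\sum_{x,\tilde x,y,\tilde y\in\Lambda_k}|P(x,\tilde x)|^2\,|P'(y,\tilde y)|^2\,e\big(-\tau_s(x-\tilde x)(y-\tilde y)\big).
\end{aligned}
\end{equation}
By~\eqref{e:R-k}, the total weight of the pairs $(x,\tilde x)$ is
\begin{equation}\label{e:total}
\sum_{x,\tilde x}|P(x,\tilde x)|^2=\operatorname{rank}P\leq C2^{-pi}R^k.
\end{equation}

We next show that little of this weight lies near the diagonal. Partition $\Lambda_k$ into $D^j$ cells $J$ according to the first $j$ digits. Apply~\eqref{e:factor} with the sizes $j$ and $k-j$. Restricting to the rows in $J$ replaces $W_j(\alpha_0)$ by one of its rows, which is a unit vector. Therefore $\|\indic_JW\|_p\leq C\|W_{k-j}(\alpha_0)\|_p$. Since $P\leq4^{1-i}WW^*$, we obtain
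$$
\sum_J\tr(\indic_JP\indic_J)^{p/2}\leq C2^{-pi}D^jR^{k-j}\leq C2^{-pi}R^ke^{-\gamma j}.
$$
On the other hand, $\sum_J\tr(\indic_JP\indic_J)=\operatorname{rank}P$. H\"older's inequality and~\eqref{e:total} give
\begin{equation}\label{e:near}
\sum_J\sum_{x,\tilde x\in J}|P(x,\tilde x)|^2=\sum_J\tr(\indic_JP\indic_J)^2\leq C2^{-pi}R^ke^{-\theta\gamma j},\qquad\theta={2\over p-2}.
\end{equation}
Since $W$ is symmetric, the analogues of~\eqref{e:total} and~\eqref{e:near} hold for $P'$.

Points of $\Lambda_k$ in different cells are at least $M^{-j-1}$ apart. If both $x,\tilde x$ and $y,\tilde y$ lie in different cells, then the integral over $s\in[0,1]$ of the exponential in~\eqref{e:fourth} has modulus at most $M^{-k+2j+2}=M^{2-2j}$. The other terms of~\eqref{e:fourth} are controlled by~\eqref{e:total} and~\eqref{e:near}. Thus
$$
\int_0^1\|T_s^{ii'}\|_p^p\,ds\leq CR^{2k}\big(M^{-2j}+e^{-\theta\gamma j}\big).
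$$
Combining this with~\eqref{e:T-s} and~\eqref{e:low-level}, we find
$$
\int_0^1\|W_{2k}(\alpha_s)\|_p^p\,ds\leq Ck^{2p}R^{2k}e^{-c_1k},\qquad c_1={1\over4}\min(\theta\gamma,\,2\log M).
$$
The constant $c_1$ does not depend on $\zeta$, so we may choose $\zeta<c_1/2$. By~\eqref{e:fekete}, for large $k$ there is $s$ such that $\alpha_s\in(1,2)$ and
$$
E(\alpha_s)\leq E_*+\zeta-{c_1\over2}+o(1)<E_*.
$$
This contradicts the definition of $E_*$.
\end{proof}

\section{Weyl lower bounds}

\subsection{Traces at time $2k+1$}\label{s:long-trace}

The following proposition is the main ingredient of Theorems~\ref{t:weyl} and~\ref{t:sharp}. Its constant does not depend on the base or on the alphabet.

\begin{prop}\label{l:long-trace}
For each $d\in\mathbb N$ there is $c_d\in(0,1)$, depending only on $d$, such that for every $(M,\mathcal A,\chi)$ and infinitely many $k$,
$$
\big|\tr B_N^{2k+1}\big|\geq\Big({c_d|\mathcal A|\over\sqrt M}\Big)^{2k+1},\qquad N=d(M-1)M^k.
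$$
\end{prop}

\begin{proof}
Put $n=2k+1$. We first simplify the phases in~\eqref{e:trace}. Since $N=d(M^{k+1}-M^k)$, discarding the integer terms in~\eqref{e:action} gives
$$
NS_w\equiv d\sum_{j\geq1}M^{-j}\big(C_{k+j}(w)-C_{k+j-1}(w)\big)\pmod1.
$$
The term $j=1$ vanishes, because $C_{k+1}=C_{n-k-1}=C_k$.

As $n$ is odd, the formula $b_{2i}=a_i$, with indices modulo $n$, defines a bijection $w\mapsto b$ of $\mathcal A^n$. It satisfies $C_l(w)=C_{2l}(b)$, and $2(k+j)\equiv2j-1\pmod n$. Hence
\begin{equation}\label{e:chain}
NS_w\equiv d\sum_{j\geq2}M^{-j}\big(C_{2j-1}(b)-C_{2j-3}(b)\big)
=d\sum_{i=1}^n{b_i\over M}(u_{i-3}-u_{i-1}),
\end{equation}
where
$$
u_i=\sum_{m\geq0}M^{-m-1}b_{i-2m}={b_i+u_{i-2}\over M}.
$$
The right side of~\eqref{e:chain} involves $k$ only through the length $n$ of the cycle.

We now write the sum over $b$ as a trace. Consider the polydisc and the maps
$$
\Omega=\{|z_1|<3,\ |z_2|<4,\ |z_3|<5\}\subset\mathbb C^3,\qquad
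\gamma_a(z)=\Big({a+z_2\over M},\,z_1,\,z_2\Big),\quad a\in\mathcal A.
$$
Since $M\geq4$, we have $\gamma_a(\Omega)\subset{4\over5}\Omega$. On the Hardy space $H^2(\Omega)$ define
$$
\mathcal Tf(z)={1\over|\mathcal A|}\sum_{a\in\mathcal A}e\Big({da\over M}(z_3-z_1)\Big)f(\gamma_a(z)).
$$
The normalized monomials $f_m$, $m\in\mathbb N_0^3$, form an orthonormal basis of $H^2(\Omega)$, and
$$
\|\mathcal Tf_m\|\leq\sup_\Omega|\mathcal Tf_m|\leq e^{16\pi d}(4/5)^{|m|}.
$$
Thus $\mathcal T$ belongs to the Schatten class of order ${1\over2}$. By Weyl's inequality~\cite{Simon}, its eigenvalues $\mu_j$ satisfy
\begin{equation}\label{e:half-norm}
\sum_j|\mu_j|^{1/2}\leq\sum_m\|\mathcal Tf_m\|^{1/2}\leq A_d,\qquad A_d=e^{8\pi d}\big(1-\sqrt{4/5}\big)^{-3}.
\end{equation}

Recall the trace formula for weighted composition operators~\cite{Ruelle}. Let $\gamma$ be a holomorphic map of $\Omega$ into a compact subset of $\Omega$, with fixed point $z_*$, and let $g$ be bounded and holomorphic. Then $f\mapsto g\cdot(f\circ\gamma)$ has trace $g(z_*)/\det(I-d\gamma(z_*))$.

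We apply this to each term of $\mathcal T^n$. The periodic orbit of the word $b$ consists of the points $(u_i,u_{i-1},u_{i-2})$. The product of the exponentials along it is $e(NS_w)$, by~\eqref{e:chain}. The linear part of each $\gamma_a$ has eigenvalues $0$ and $\pm M^{-1/2}$, so for odd $n$ the determinant equals $1-M^{-n}$. Proposition~\ref{l:trace} now gives
\begin{equation}\label{e:two-traces}
\tr B_N^n=\Big({|\mathcal A|\over\sqrt M}\Big)^n\tr\mathcal T^n+\mathcal O(N^{-\infty}).
\end{equation}

It remains to rule out cancellation in $\tr\mathcal T^n$, and for this we look at $n=1$. The fixed point of each $\gamma_a$ has $z_1=z_3$, so all the exponentials equal $1$ and
\begin{equation}\label{e:trace-one}
\sum_j\mu_j=\tr\mathcal T={1\over1-M^{-1}}>1.
\end{equation}
Let $R_*$ be the upper limit of $|\tr\mathcal T^n|^{1/n}$ over odd $n$. For small $z$,
$$
\sum_{n\text{ odd}}z^n\tr\mathcal T^n=\sum_j{z\mu_j\over1-z^2\mu_j^2}.
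$$
The left side is holomorphic for $|z|<1/R_*$. The right side is meromorphic in $\mathbb C$, and it has a pole at $1/\mu$ unless $\mu$ and $-\mu$ have the same multiplicity. So the eigenvalues with $|\mu_j|>R_*$ come in opposite pairs and contribute nothing to~\eqref{e:trace-one}. By~\eqref{e:half-norm},
$$
1<\sum_{|\mu_j|\leq R_*}|\mu_j|\leq A_dR_*^{1/2}.
$$
Therefore $R_*\geq A_d^{-2}$. The proposition follows from~\eqref{e:two-traces} with $c_d={1\over2}A_d^{-2}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Put $\mathbf K_d=4\pi d+2\log(1/c_d)$. We have $N=\alpha M^{k+1}$ with $\alpha=d(1-M^{-1})$. The entries of $G_1(\alpha)$ are $e(dab/M)\,e(-dab/M^2)$, so Lemma~\ref{l:schur} gives
$$
M^{-1/2}\|G_1(\alpha)\|\leq e^{2\pi d}M^{-\beta_d}.
$$
By Proposition~\ref{l:gap} with $l=1$, the upper limit of the spectral radius of $B_N$ is at most $e^{4\pi d}M^{-\beta_d}$. This is less than $M^{-\beta_d+\omega}$, which proves the first statement.

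Let $\mathcal S$ be the infinite set of $N$ provided by Proposition~\ref{l:long-trace}. For $N\in\mathcal S$ and $n=2k+1=2\log_MN+\mathcal O(1)$ we have
$$
|\tr B_N^n|\geq cN^{2\delta-1+2\log_Mc_d}\geq cN^{2\delta-1-\omega}.
$$
Lemma~\ref{l:count} with $\theta=2$ gives $\nu\geq0$ such that
$$
g_{\mathcal S}(\nu)\geq2\nu+2\delta-1-\omega,
$$
and this implies~\eqref{e:sharp}. Since $g_{\mathcal S}(\nu)\leq\delta$, we have $\nu\leq{1-\delta\over2}+\omega$. Since $g_{\mathcal S}(\nu)>-\infty$, the first statement forces $\nu\geq\beta_d-\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weyl}]
It suffices to find $d$ such that
\begin{equation}\label{e:enough}
\beta_d\geq{1-\delta\over2}-{\varepsilon\over8},\qquad{\mathbf K_d\over\log M}\leq{\varepsilon\over8}.
\end{equation}
Indeed, Theorem~\ref{t:sharp} then gives the first part of~\eqref{e:weyl}. It also gives $\nu$ within $\varepsilon/4$ of ${1-\delta\over2}$, and~\eqref{e:sharp}, with $\varepsilon/8$ in place of $\varepsilon$, implies the second part.

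In case (1) take $d=1$. By Proposition~\ref{l:random} and Markov's inequality, all but a fraction $\varepsilon$ of the alphabets of each size satisfy
$$
\|F_{\mathcal A,\mathcal A}\|\leq C\varepsilon^{-1}\sqrt{|\mathcal A|\log M}.
$$
This gives~\eqref{e:enough} when $M$ is large depending on $\varepsilon$.

In case (2) take $d=1$ again. Then $\|F_{\mathcal A,\mathcal A}\|=\sqrt{|\mathcal A|}$, so $\beta_1={1-\delta\over2}$.

In case (3), let $G_k$ and $\Lambda_k$ refer to the pair $(M_1,\mathcal A_1)$. By Proposition~\ref{l:dilation} and~\eqref{e:submul}, there is $\alpha=dM_1^{-r}$, with $d,r\in\mathbb N$, such that
$$
\|G_k(\alpha)\|\leq C|\mathcal A_1|^{({1\over2}+{\varepsilon\over16})k}\quad\text{for all }k.
$$
Write $a,b\in\mathcal A$ as $a=Mx$ and $b=My$ with $x,y\in\Lambda_l$. Then $dab/M=\alpha M_1^{l+r}xy$. So, up to multiplication by diagonal unitaries, the matrix in~\eqref{e:beta-d} is the submatrix of $G_{l+r}(\alpha)$ obtained by fixing the last $r$ digits of both indices. Its norm is at most $C'|\mathcal A|^{{1\over2}+{\varepsilon\over16}}$. Since $C'$ and $d$ do not depend on $l$, we get~\eqref{e:enough} for all large $l$.
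\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:half}]
Apply Proposition~\ref{l:dilation} with $\varepsilon/2$ in place of $\varepsilon$, and write the resulting dilation as $\alpha=tM^{-r}$ with $t\in M\mathbb N$ and $r\in\mathbb N$. Then $N=t(M^n-1)=\alpha_NM^{n+r}$ with $\alpha_N\to\alpha$. By Proposition~\ref{l:gap},
\begin{equation}\label{e:half-gap}
\mathcal N_N\Big({1-\delta\over2}-{\varepsilon\over2}\Big)=0\quad\text{for all large }n.
\end{equation}

For $w\in\mathcal A^n$, the periodicity of $C_l(w)$ gives
$$
M(M^n-1)S_w=\sum_{l=1}^nM^{n-l}C_l(w)\in\mathbb Z.
$$
So all the exponentials in~\eqref{e:trace} equal $1$. Since $n=\log_MN+\mathcal O(1)$, we get $|\tr B_N^n|\geq cN^{\delta-1/2}$ for all large $n$.

Let $\mathcal S$ be any infinite set of these values of $N$. Lemma~\ref{l:count} with $\theta=1$ gives $\nu$ such that
$$
g_{\mathcal S}(\nu)\geq\delta-{1\over2}+\nu.
$$
We have $\nu\leq{1\over2}$ because $g_{\mathcal S}\leq\delta$, and $\nu\geq{1-\delta-\varepsilon\over2}$ by~\eqref{e:half-gap}. Therefore $g_{\mathcal S}({1\over2})\geq{\delta-\varepsilon\over2}$, and so $\mathcal N_N({1\over2}+\varepsilon)\geq N^{\delta/2-\varepsilon}$ for infinitely many $N\in\mathcal S$. As $\mathcal S$ was arbitrary, this bound holds for all large $n$.
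\end{proof}

\end{document}
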